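# A short proof of Steinberg's Ext theorem for regular left duo monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steinberg computed the Ext groups between the simple modules of a finite regular left duo monoid in terms of the homology of order complexes. We give a short, self-contained proof of the full theorem, in every characteristic. It uses one explicit finite complex, whose basis can be grouped in two ways. One grouping shows that its terms are projective, and the other shows that it is a resolution. The proof also identifies the Ext groups as equivariant cohomology groups.

## 1. Introduction

Let $K$ be a field. Let $M$ be a finite monoid that is *regular* ($m\in mMm$ for all $m$) and *left duo* ($mM\subseteq Mm$ for all $m$), and put $A=KM$. Modules are left modules unless stated otherwise, and homology has coefficients in $K$. We use the notation of [S2]. The elementary facts behind it are proved below.

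The idempotents of $M$ form a submonoid $B$, partially ordered by $a\le b\iff ba=a$. The set $\Lambda=\{Bb: b\in B\}$ is ordered by inclusion. For $X\in\Lambda$ put
$$B_{\ge X}=\{b\in B: X\subseteq Bb\}.$$
The *apex* of a simple $A$-module $V$ is the unique $X\in\Lambda$ such that $B_{\ge X}=\{b\in B: bV\neq0\}$.

For $f\in B$, let $G_f$ be the group of units of $fMf$. If $X\le Bf$, then $G_f$ acts by conjugation on the poset
$$\partial fB_{\ge X}=\{b\in B_{\ge X}: b<f\},$$
and every simple module with apex $X$ is a $KG_f$-module by restriction.

**Theorem 1** (Steinberg [S2, Theorem 2.5]). *Let $V,W$ be simple $A$-modules with apexes $X$ and $Y=Bf$, and put $G=G_f$. Then $\operatorname{Ext}^n_A(V,W)=0$ for all $n$ unless $X\le Y$. For $X\le Y$, let $\Delta$ be the order complex of $\partial fB_{\ge X}$.*

1. *If $X=Y$, then $\operatorname{Ext}^n_A(V,W)\cong\operatorname{Ext}^n_{KG}(V,W)$. If also $\operatorname{char}K\nmid|G|$, this vanishes unless $n=0$ and $V\cong W$, in which case it is isomorphic to $\operatorname{End}_{KG}(V)$.*
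2. *If $X<Y$, then $\operatorname{Ext}^1_A(V,W)\cong\operatorname{Hom}_{KG}(\widetilde H_0(\Delta),V^*\otimes_KW)$.*
3. *If $X<Y$, there is a spectral sequence*
$$E_2^{p,q}=\operatorname{Ext}^p_{KG}(\widetilde H_{q-1}(\Delta),V^*\otimes_KW)\ \Longrightarrow\ \operatorname{Ext}^{p+q}_A(V,W).$$
4. *If $X<Y$ and $\operatorname{char}K\nmid|G|$, then*
$$\operatorname{Ext}^n_A(V,W)\cong\operatorname{Hom}_{KG}(\widetilde H_{n-1}(\Delta),V^*\otimes_KW).$$

This is the main theorem of [S2], where it is applied to Hsiao's monoid of ordered $G$-partitions.

### Previous results and proofs

Margolis and Steinberg [MS] computed $\operatorname{Ext}^1$. For left regular bands, that is, for $M=B$, the theorem is due to Margolis, Saliola and Steinberg [MSS1]. I know of two earlier methods for the higher Ext groups.

* **Classifying spaces** [MSS1, S1, S2]. The proof in [S2] treats three cases separately: $X,Y$ incomparable, $Y<X$, and $X\le Y$. It uses two homological results of [MS] and the Adams–Rieffel theorem to reduce to the case where $X$ is minimal and $f=1$. It then applies the main results of [S1]. These pass from the bar resolution to the classifying space of a category, and from there to $\Delta$ by Quillen's Theorem A.
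* **Resolving $V$** [MSS2, Section 5]. For left regular bands there is a more direct proof, in which the chain complex of the order complex of $B_{\ge X}$ is shown to be a projective resolution of $V$. Projectivity is the hard step. It rests on Saliola's orthogonal idempotents and on a study of semi-free actions. In good characteristic, [S2, Theorem 4.2] extends this resolution to regular left duo monoids.

### What is new

The main contribution is the proof in Section 3. We resolve $KG$ as a *right* $A$-module by sums of the right ideals $bA$, $b\in B$. These are automatically projective. Tensoring the resolution with $V$ gives either zero or the augmented chain complex of $\Delta$ tensored with $V$. All parts of Theorem 1 follow from this one calculation.

The proof needs no classifying spaces, no Theorem A, no orthogonal idempotents and no reduction to smaller monoids. It quotes no result about monoid algebras. Its homological tools are the tensor–hom adjunction and the standard facts about first-quadrant double complexes.

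Section 4 records three by-products:

* a closed formula for Ext as equivariant cohomology;
* a Künneth formula for left regular bands of groups, in every characteristic;
* a version for any regular monoid and any module $V$.

**Credit for the ingredients.** Resolutions of a quotient algebra by idempotent-generated one-sided ideals were used for diagram algebras by Sroka [Sr] and Boyde [Bo]. They also check exactness one basis element at a time. Janowicz [J] uses a resolution of this kind for matrix monoids. Our complex is an instance of the usual chain complex of a poset with coefficients in a diagram of modules. Step 3 is the classical change-of-rings argument [CE, XVI.5], which is also used in [S1]. To my knowledge, this route to Theorem 1 is new, even for left regular bands.

## 2. Elementary facts

Everything in this section is well known. We include proofs to keep the paper self-contained. Since $bM\subseteq Mb$, we have
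$$bmb=bm\qquad(b\in B,\ m\in M).\tag{2.1}$$

**(a) The order on $B$.** Let $a,b\in B$. Then $abab=ab$, so $B$ is a submonoid. Clearly
$$aM\subseteq bM\iff ba=a,\qquad\qquad Ba\subseteq Bb\iff ab=a.$$
If $ba=a$, then $ab=bab=ba=a$. Hence $\le$ is a partial order, and $a<b$ implies $Ba\subsetneq Bb$. In particular, each $B_{\ge X}$ is an upper set of $B$.

**(b) Principal right ideals.** For each $m\in M$ there is a unique $\bar m\in B$ with $mM=\bar mM$. Indeed, if $m=mxm$ we may take $\bar m=mx$, and uniqueness follows from (a). Thus $m\in bM$ if and only if $\bar m\le b$.

**(c) The groups $G_f$.** By (2.1), $fM=fMf$ is a monoid with identity $f$, and $m\mapsto fm$ is a homomorphism onto it. The idempotents of $fM$ are the elements $b\le f$. So $G_f$ acts by conjugation on the poset $B_{<f}=\{b\in B:b<f\}$.

In a finite monoid, an element with a one-sided inverse is a unit. Hence $G_f=\{m:\bar m=f\}$, and the non-units of $fM$ form a (possibly empty) ideal of $fM$. We therefore have an algebra homomorphism
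$$\varphi_f\colon A\to KG_f,\qquad \varphi_f(m)=\begin{cases}fm&\text{if } fm\in G_f,\\ 0&\text{otherwise,}\end{cases}$$
which is the identity on $KG_f$.

**Lemma 2.** *Let $V$ be a simple $A$-module. There is a unique $X\in\Lambda$ such that each $b\in B$ acts on $V$ as $1$ if $b\in B_{\ge X}$, and as $0$ otherwise. For every $e\in B$ with $Be=X$, the action of $A$ on $V$ factors through $\varphi_e$.*

*Proof.* By (2.1), the kernel of $b$ on $V$ is a submodule. So the idempotent $b$ acts as $0$ or $1$. Let $c$ be the product, in any order, of all those $b$ that act as $1$. Each of them satisfies $cb=c$, by (2.1). Conversely, $cb=c$ forces $b$ to act as $1$. So $X=Bc$ has the required property. It is unique, because $X$ is the least of the sets $Bb$ with $b\in B_{\ge X}$.

Now let $Be=X$. Each $m\in M$ acts as $em$ does. If $em\notin G_e$, then $a=\overline{em}$ satisfies $a<e$, so $Ba\subsetneq X$. Hence $a$ acts as $0$, and so does $em=a(em)$. ∎

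In particular, $mV\ne0$ implies $e\in MmM$. So the $\mathscr J$-class of $e$ is the least one that does not annihilate $V$, and our definition of the apex agrees with the usual one.

## 3. Proof of Theorem 1

We write $\otimes$ for $\otimes_K$ and $\operatorname{Hom}_G$ for $\operatorname{Hom}_{KG}$.

For a poset $Q$, let $C(Q)$ be the augmented chain complex of its order complex, graded by the number of vertices. Thus $C_q(Q)$ has as basis the chains $\sigma=(b_1>\dots>b_q)$, with the empty chain in degree $0$, and
$$d\sigma=\sum_{i=1}^q(-1)^{i-1}(\sigma\setminus\{b_i\}).$$
Its homology in degree $q$ is $\widetilde H_{q-1}$ of the order complex. If $Q$ is empty, then $C(Q)$ is $K$ in degree $0$. If $Q$ has a least element, then the order complex is a cone, so $C(Q)$ is exact.

### Step 1. A resolution of $KG$

Let $P\subseteq C(B_{<f})\otimes fA$ be the span of the basis elements
$$\sigma\otimes m,\qquad\text{where } m\in fM \text{ and } bm=m\text{ for all }b\in\sigma .$$
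It is stable under the differential $d\otimes1$ and under right multiplication by $A$. It is also stable under the diagonal action
$$g(\sigma\otimes m)=g\sigma g^{-1}\otimes gm\qquad(g\in G),$$
because $(gbg^{-1})gm=gbm$. So $P$ is a complex of $(KG,A)$-bimodules.

Let $b_\sigma$ be the least element of $\sigma\cup\{f\}$. Grouping the basis of $P$ by $\sigma$, and then by $m$, gives
$$P_q=\bigoplus_{|\sigma|=q}\sigma\otimes b_\sigma A,\qquad\qquad P=\bigoplus_{m\in fM}C\big(\{b\in B:\bar m\le b<f\}\big)\otimes m.$$

The first decomposition shows that each $P_q$ is a projective right $A$-module, since $b_\sigma$ is idempotent.

The second is a decomposition of complexes of vector spaces. The poset indexed by $m$ is empty if $m\in G$, and otherwise it has least element $\bar m$. So the summands with $m\notin G$ are exact, and the others add up to $KG$ in degree $0$. Therefore
$$\cdots\to P_2\to P_1\to P_0=fA\xrightarrow{\ \varphi_f\ }KG\to0\tag{3.1}$$
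is an exact sequence of bimodules, where $A$ acts on the right of $KG$ through $\varphi_f$.

### Step 2. Tensoring with $V$

For an idempotent $b$, multiplication identifies $bA\otimes_AV$ with $bV$. Hence, as complexes of $KG$-modules,
$$P\otimes_AV\cong\bigoplus_\sigma\sigma\otimes b_\sigma V\ \subseteq\ C(B_{<f})\otimes fV.$$
By Lemma 2, $b_\sigma V=V$ if $b_\sigma\in B_{\ge X}$, and $b_\sigma V=0$ otherwise. Since $B_{\ge X}$ is an upper set, the first case occurs exactly when $\sigma\cup\{f\}\subseteq B_{\ge X}$. Thus
$$P\otimes_AV\cong\begin{cases}C(\partial fB_{\ge X})\otimes V&\text{if }X\le Y,\\ 0&\text{otherwise,}\end{cases}\tag{3.2}$$
with the diagonal action of $G$. Here $G$ preserves $\partial fB_{\ge X}$, because $gbg^{-1}$ annihilates $V$ if and only if $b$ does.

### Step 3. Passing to Ext

Let $W\to I^\bullet$ be an injective resolution over $KG$. Make $\operatorname{Hom}_G(P_q,I^p)$ a left $A$-module by $(a\theta)(x)=\theta(xa)$. The functor
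$$\operatorname{Hom}_A\big(-,\operatorname{Hom}_G(P_q,I^p)\big)\cong\operatorname{Hom}_G(P_q\otimes_A-,\,I^p)\tag{3.3}$$
is exact, since $P_q$ is projective over $A$ and $I^p$ is injective over $KG$. So $\operatorname{Hom}_G(P_q,I^p)$ is an injective $A$-module.

Apply the exact functor $\operatorname{Hom}_G(-,I^p)$ to (3.1). This shows that $\operatorname{Hom}_G(P_\bullet,I^p)$ resolves $\operatorname{Hom}_G(KG,I^p)=I^p$, on which $A$ acts through $\varphi_f$. So the total complex $\operatorname{Tot}\operatorname{Hom}_G(P,I)$ has the same cohomology as $I$, namely $W$ in degree $0$. By Lemma 2, the action through $\varphi_f$ is the given action of $A$ on $W$.

The total complex is therefore an injective resolution of the $A$-module $W$. Applying $\operatorname{Hom}_A(V,-)$ and using (3.3), we get
$$\operatorname{Ext}^n_A(V,W)\cong H^n\operatorname{Tot}\operatorname{Hom}_G(P\otimes_AV,\,I).\tag{3.4}$$

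### Step 4. Reading off the theorem

If $X\not\le Y$, then $P\otimes_AV=0$ by (3.2), so all the Ext groups vanish.

If $X=Y$, then $\partial fB_{\ge X}$ is empty by (a). So $P\otimes_AV$ is $V$ in degree $0$, and (3.4) gives $\operatorname{Ext}^n_{KG}(V,W)$. By Lemma 2, $A$ acts on both $V$ and $W$ through $\varphi_f$, so both are simple $KG$-modules. Maschke's theorem and Schur's lemma give the rest of part 1.

For $X\le Y$, put
$$C=C(\partial fB_{\ge X}),\qquad U=\operatorname{Hom}_K(V,W)\cong V^*\otimes W,\qquad J^p=\operatorname{Hom}_K(V,I^p).$$
The adjunction $\operatorname{Hom}_G(-\otimes V,I^p)\cong\operatorname{Hom}_G(-,J^p)$ shows that each $J^p$ is injective. So $J$ is an injective resolution of the $KG$-module $U$. The same adjunction, with (3.2) and (3.4), gives
$$\operatorname{Ext}^n_A(V,W)\cong H^n\operatorname{Tot}\operatorname{Hom}_G(C,J).\tag{3.5}$$

Take the spectral sequence of this first-quadrant double complex, using the differential of $C$ first. Since $J^p$ is injective, $E_1^{p,q}=\operatorname{Hom}_G(H_q(C),J^p)$. Hence
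$$E_2^{p,q}=\operatorname{Ext}^p_{KG}(\widetilde H_{q-1}(\Delta),U),$$
which proves part 3. If $\operatorname{char}K\nmid|G|$, only the column $p=0$ can be nonzero, which proves part 4.

Finally, let $X=Be<Y$. The idempotent $fe\le f$ acts as $1$ on $V$, so it lies in $B_{\ge X}$. It acts as $0$ on $W$, so it differs from $f$. Thus $\Delta$ is nonempty, and the row $q=0$ of $E_2$ vanishes. Hence $\operatorname{Ext}^1_A(V,W)\cong E_2^{0,1}$, which proves part 2. ∎

## 4. By-products

Nothing in this section is needed for Theorem 1. In the two corollaries we keep the notation above and assume $X\le Y$.

**Corollary 3.** *Let $\overline\Delta$ be the order complex of $\{b\in B_{\ge X}:b\le f\}$, which is the cone on $\Delta$. In every characteristic,*
$$\operatorname{Ext}^n_A(V,W)\cong H^n_G(\overline\Delta,\Delta;\,V^*\otimes W),$$
*where the right side is Borel equivariant cohomology.*

*Proof.* The map $\sigma\mapsto\sigma\cup\{f\}$ identifies $C$ with the relative chain complex of $(\overline\Delta,\Delta)$. The right side of (3.5) is the hyper-Ext of this complex into $U$ over $KG$, which is the equivariant cohomology of the pair. ∎

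The monoid $M$ is a *left regular band of groups* if $xM=yM$ implies $xzM=yzM$ for all $x,y,z\in M$. Hsiao's monoid is an example. The next formula is proved in [S2] when the characteristic is good (Theorem 3.3 there) and when $B$ is a CW left regular band (Theorem 3.6 there). Neither hypothesis is needed.

**Corollary 4.** *If $M$ is a left regular band of groups, then in every characteristic*
$$\operatorname{Ext}^n_A(V,W)\cong\bigoplus_{p+q=n}\widetilde H^{q-1}(\Delta)\otimes\operatorname{Ext}^p_{KG}(V,W).$$

*Proof.* Let $g\in G$ and $b\le f$. Since $gM=g^{-1}M=fM$ and $bf=b$, we have
$$gbg^{-1}M=gbM=fbM=bM.$$
So $gbg^{-1}=b$, and $G$ acts trivially on $C$. A complex of vector spaces is homotopy equivalent to its homology with zero differential, and here the equivalence is automatically $G$-equivariant. By (3.2), we may therefore replace $P\otimes_AV$ by $H_*(C)\otimes V$ in (3.4). This gives the formula. ∎

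The resolution in Step 1 needs only regularity. So now let $M$ be any regular monoid, not necessarily finite or left duo. Let $f$ be an idempotent, and put $G=G_f$ and $R_f=\{m:mM=fM\}$. Then
$$KR_f=K[fM]/K[fM\setminus R_f]$$
is a $(KG,KM)$-bimodule. The module *coinduced* from a $KG$-module $W$ is $\operatorname{Hom}_G(KR_f,W)$.

Let $\Omega$ be the poset of principal right ideals properly contained in $fM$. The group $G$ acts on it by left multiplication. For a chain $\sigma$ in $\Omega$, let $T_\sigma$ be the least member of $\sigma\cup\{fM\}$. For any $KM$-module $V$, define the complex of $KG$-modules
$$D(V)=\bigoplus_\sigma\sigma\otimes T_\sigma V\ \subseteq\ C(\Omega)\otimes fV.$$

**Proposition 5.** *For every $KM$-module $V$ and every $KG$-module $W$, there is a spectral sequence*
$$\operatorname{Ext}^p_{KG}\big(H_q(D(V)),W\big)\ \Longrightarrow\ \operatorname{Ext}^{p+q}_{KM}\big(V,\operatorname{Hom}_G(KR_f,W)\big).$$

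*Proof.* Put $P=\bigoplus_\sigma\sigma\otimes KT_\sigma\subseteq C(\Omega)\otimes K[fM]$. By regularity, each $T_\sigma$ is generated by an idempotent. So each $P_q$ is a projective right $KM$-module, and $P\otimes_{KM}V\cong D(V)$.

As in Step 1, $P$ is the direct sum, over $m\in fM$, of the complexes $C(\{T\in\Omega:m\in T\})$. This poset is empty if $m\in R_f$, and otherwise it has least element $mM$. So $P$ resolves $KR_f$.

The group $G$ acts freely on $R_f$: if $gm=m$ and $mx=f$, then $g=gmx=f$. Hence $\operatorname{Hom}_G(KR_f,-)$ is exact. Let $I$ be an injective resolution of $W$ over $KG$. The argument of Step 3 now shows that $\operatorname{Tot}\operatorname{Hom}_G(P,I)$ is an injective resolution of $\operatorname{Hom}_G(KR_f,W)$ over $KM$. So the Ext groups on the right are the cohomology of $\operatorname{Tot}\operatorname{Hom}_G(D(V),I)$. The spectral sequence of this double complex is the one stated. ∎

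The corresponding result of [S1] allows non-regular monoids, but assumes that $M$ acts on $V$ by invertible maps. Under that assumption, $D(V)=C(\Omega)\otimes V$.

## References

Theorem and section numbers refer to the arXiv versions.

[Bo] G. Boyde, *Stable homology isomorphisms for the partition and Jones annular algebras*, arXiv:2308.03214.

[CE] H. Cartan and S. Eilenberg, *Homological Algebra*, Princeton University Press, 1956.

[J] K. Janowicz, *Bounded functor cohomology and comparison theorem*, arXiv:2609.34664.

[MS] S. Margolis and B. Steinberg, *The quiver of an algebra associated to the Mantaci–Reutenauer descent algebra and the homology of regular semigroups*, Algebr. Represent. Theory 14 (2011), 131–159.

[MSS1] S. Margolis, F. Saliola and B. Steinberg, *Combinatorial topology and the global dimension of algebras arising in combinatorics*, J. Eur. Math. Soc. 17 (2015), 3037–3080; arXiv:1205.1159.

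[MSS2] S. Margolis, F. Saliola and B. Steinberg, *Cell complexes, poset topology and the representation theory of algebras arising in algebraic combinatorics and discrete geometry*, Mem. Amer. Math. Soc. 274 (2021), no. 1345; arXiv:1508.05446.

[Sr] R. J. Sroka, *The homology of a Temperley–Lieb algebra on an odd number of strands*, Algebr. Geom. Topol. 24 (2024).

[S1] B. Steinberg, *Topology and monoid representations I: Foundations*, arXiv:2306.16379.

[S2] B. Steinberg, *Topology and monoid representations II: left regular bands of groups and Hsiao's monoid of ordered $G$-partitions*, J. Algebra 665 (2025), 679–710; arXiv:2404.03475.
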